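# The sparsity threshold for estimating the number of communities in the degree-corrected block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerqueira, Gallo, Leonardi and Vera estimate the number of communities of a degree-corrected block model consistently when the edge density satisfies $\rho_n\ge C\log n/n$. We show that $\rho_n\ge C/n$ suffices, for arbitrary weights and with no bound on the number of communities. For bounded i.i.d. weights we then find the threshold for every parameter value. It is $n^{-1-1/m}$, where $m\in\{3,4,\dots,\infty\}$ is determined by the tree densities of the model. We characterize the models with $m=\infty$ and show that they are exceptional. Typically, therefore, the number of communities can be estimated even when the average degree tends to zero polynomially fast.

## 1. Introduction

We use the Poisson degree-corrected stochastic block model (DCSBM) of Karrer and Newman [2], as in [1]. Vertex $i\in[n]$ has a label $z_i\in[k_0]$ and a weight $w_i\ge0$. Let $\lambda$ be a symmetric matrix with positive entries, and put
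$$\Lambda_{ij}=\rho_nw_iw_j\lambda_{z_iz_j},\qquad d_n=n\rho_n .$$
Given the labels and weights, the variables $X_{ij}=X_{ji}\sim\mathrm{Poi}(\Lambda_{ij})$ for $i<j$ and $X_{ii}/2\sim\mathrm{Poi}(\Lambda_{ii}/2)$ are independent. We observe $X$ and estimate $k_0$. The sequence $\rho_n>0$ is bounded, and we often drop the index $n$. The case $w\equiv1$ is the ordinary block model (SBM).

### Previous results

**DCSBM.** The main theorem of [1] gives strong consistency, with no known bound on $k_0$, when $d_n\ge C\log n$. The methods of Ma, Su and Zhang [3] and of Jin, Ke, Luo and Wang [4] also need logarithmic degree. The paper [4] includes a worst-case lower bound for vanishing signal-to-noise ratio.

**SBM with diverging degree.** Cerqueira, Leonardi and Matias [6], completing and sharpening [5], prove strong consistency when $d_n\to\infty$. See also [7, 8].

**Bounded degree.** For an SBM with equal expected degrees $d>1$, spectral methods count the eigenvalues above the Kesten–Stigum threshold (Le and Levina [9], Stephan and Zhu [10], Dong and McKenzie [11]). They return $k_0$ when all $k_0$ eigenvalues lie above it. Impossibility results for symmetric models at small constant degree are in [12, 13, 14].

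**Subgraph counts.** Bickel, Chen and Levina [15] estimate the parameters of an SBM of known order from tree counts, including at bounded degree. See also [16].

### What is new

1. We remove the factor $\log n$ from the sparsity condition of [1], for arbitrary weights. The result is a finite-sample bound that also allows $k_0$ to grow (Theorem 1 and Corollary 2).
2. For bounded i.i.d. weights we give matching upper and lower bounds on the necessary sparsity, for each individual model (Theorem 3).
3. We determine when this threshold is polynomially smaller than $1/n$, and show that this is the typical case (Theorem 4). For an SBM with two communities of different mean degrees and invertible $\lambda$, the threshold is $n^{-4/3}$.

Our estimators differ from that of [1], and we make no claim of computational efficiency. When the threshold is of order $1/n$ we do not find the sharp constant, and the spectral results can give better constants where they apply.

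## 2. Results

### 2.1 Arbitrary weights

Let $N=\frac12\sum_{i,j}X_{ij}$. For a partition $\sigma$ of $[n]$ into $|\sigma|$ blocks, define the probability table
$$\hat q_\sigma(C,C')=\frac1{2N}\sum_{i\in C,\,j\in C'}X_{ij},\qquad C,C'\in\sigma .$$
Let $I(\sigma)$ be its mutual information. Up to a term not depending on $\sigma$, $NI(\sigma)$ is the profile log-likelihood [2]. If $\sigma$ refines $\tau$, put
$$W(\sigma|\tau)=\frac{\prod_{B\in\tau}|B|!}{\prod_{C\in\sigma}|C|!},\qquad \mathrm{pen}(\sigma|\tau)=\log W(\sigma|\tau)+|\sigma|^2\log\big((N+1)n^5\big).$$
Call $\tau$ *adequate* if $N(I(\sigma)-I(\tau))\le\mathrm{pen}(\sigma|\tau)$ for every refinement $\sigma$ of $\tau$. Let $\hat k_L$ be the least number of blocks of an adequate partition, with $\hat k_L=1$ if $N=0$.

Fix the labels and weights. Let $\mathrm{vol}(A)=\sum_{i\in A}\sum_j\Lambda_{ij}$ and $V=\mathrm{vol}([n])$. Let $V_a$ be the volume of community $a$, assumed positive. Define
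$$Q_{ab}=\frac1{V_a}\sum_{z_i=a,\,z_j=b}\Lambda_{ij},\qquad \gamma=\min_{a\ne a'}\Big(1-\sum_b\sqrt{Q_{ab}Q_{a'b}}\Big),\qquad R=k_0^4\log\big((V+1)n^5\big).$$
Let $D_{\min}=\min_i\mathrm{vol}(\{i\})$. Let $n_{\min}$ and $\beta n_{\min}$ be the smallest and largest community sizes.

**Theorem 1.** *Let $n\ge2$. For all parameters, $\mathbb P(\hat k_L>k_0)\le n^{-2}$. If $k_0\ge2$, then $\mathbb P(\hat k_L\ne k_0)\le2n^{-2}$ under either of the conditions*
$$\gamma\min_aV_a>32\,(n\log k_0+R),\tag{A}$$
$$\gamma D_{\min}>32\big((1+\beta)\log(3\beta k_0^2)+R/n_{\min}\big).\tag{B}$$

**Corollary 2.** *Fix $k_0\ge2$ and $\lambda$ with no two proportional columns. Suppose that $n^{-1}\sum_{i:z_i=a}w_i\to\alpha_a>0$ almost surely for each $a$. Let $\gamma_\infty>0$ be the value of $\gamma$ for $Q_{ab}=\lambda_{ab}\alpha_b/(\lambda\alpha)_a$. If*
$$\liminf_n n\rho_n>\frac{32\log k_0}{\gamma_\infty\min_a\alpha_a(\lambda\alpha)_a},$$
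*then $\hat k_L=k_0$ eventually almost surely.*

In [1] the labels are i.i.d. with law $\pi$, and the weights in each community sum to its size. Thus the corollary covers the whole setting of [1], with $\alpha=\pi$. The case $k_0=1$ follows from the first claim of Theorem 1.

To illustrate (B), take $k_0$ equal communities, expected degree $d$, and $Q_{ab}=\theta1_{a=b}+(1-\theta)/k_0$ with $0<|\theta|\le1/k_0$. Then $\gamma\ge k_0\theta^2/6$. For $k_0\le(n/\log n)^{1/5}$, condition (B) holds once $d\theta^2\ge C(\log k_0)/k_0$. For large $k_0$ this is far below the Kesten–Stigum threshold $d\theta^2=1$, and it has the same order as the contiguity bound of [14].

### 2.2 The threshold for each model

Now let the *types* $\xi_i=(z_i,w_i)$ be i.i.d. with a compactly supported law $\mu$ on $[k]\times(0,\infty)$. Put $K((a,w),(b,w'))=ww'\lambda_{ab}$. By rescaling $\lambda$ and $\rho_n$, assume that $\iint K\,d\mu\,d\mu=1$. Then $D(\xi)=\int K(\xi,\eta)\,\mu(d\eta)$ is the normalized expected degree.

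Let $\mathcal M_k$ be the set of such models $M=(\lambda,\mu)$. Labels of mass zero are allowed, so $\mathcal M_{k-1}\subset\mathcal M_k$. A model in $\mathcal M_{k_0}$ has *order* $k_0$ if every label has positive mass and no two columns of $\lambda$ are proportional. Write $\mathbb P_M$ for the law of $X$. An estimator $\hat k$ is *conservative* if $\mathbb P_M(\hat k>k)\to0$ for all $k$ and all $M\in\mathcal M_k$.

For a tree $T$ with $|T|$ edges, define its density, using i.i.d. types, by
$$t(T,M)=\mathbb E\prod_{uv\in E(T)}K(\xi_u,\xi_v).$$

**Definition.** Let $M$ have order $k_0\ge2$. Its *tree index* $m(M)$ is the least $m$ such that no $M'\in\mathcal M_{k_0-1}$ satisfies $t(T,M')=t(T,M)$ for all trees with $|T|\le m$. If there is no such $m$, put $m(M)=\infty$.

The empirical tree densities are defined by
$$Y_T=\sum_{\phi:V(T)\hookrightarrow[n]}\ \prod_{uv\in E(T)}X_{\phi(u)\phi(v)},\qquad \hat d=\frac{Y_{\rm edge}}n,\qquad \hat t(T)=\frac{Y_T}{n\hat d^{|T|}} .$$
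Fix $\omega_n\to\infty$ with $\omega_n\le\sqrt n$. Call $T$ *usable* if $1\le|T|\le(\log\omega_n)^{1/3}$ and $n\hat d^{|T|}\ge\omega_n$. Let $\mathcal M_k(s)$ consist of the models in $\mathcal M_k$ whose weights and entries $\lambda_{ab}$ lie in $[1/s,s]$.

Let $\hat k_{\rm tree}$ be the least $k\le n$ for which some $M'\in\mathcal M_k(\log\omega_n)$ satisfies
$$|t(T,M')-\hat t(T)|\le\omega_n^{-1/4}\quad\text{for all usable }T .$$
Put $\hat k_{\rm tree}=1$ if there is no such $k$. Our estimator is $\hat k=\max(\hat k_L,\hat k_{\rm tree})$.

**Theorem 3.** *The estimator $\hat k$ is conservative for every sequence $\rho_n$. Let $M$ have order $k_0\ge2$ and tree index $m$. There are a model $M'\in\mathcal M_{k_0-1}$ and constants $c,C>0$, depending only on $M$, with the following properties.*

*(a) If $m<\infty$ and $nd_n^m\ge2\omega_n$, then $\mathbb P_M(\hat k=k_0)\to1$. For any $m$, the same holds if $d_n\ge C$.*

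*(b) If $m<\infty$ and $nd_n^m=O(1)$, or if $m=\infty$ and $d_n\le c$, then $\mathbb P_M$ is contiguous to $\mathbb P_{M'}$. That is, $\mathbb P_{M'}(A_n)\to0$ implies $\mathbb P_M(A_n)\to0$. This also holds along subsequences.*

*If $\log\omega_n\ge(\log\log n)^2$ for large $n$, then conservativeness and (a) hold in the stronger sense "eventually almost surely".*

Taking $\omega_n=\min(\sqrt n,nd_n^m/2)$ gives an exact criterion: **for $m<\infty$, a conservative estimator consistent at $M$ exists if and only if $\rho_n\,n^{1+1/m}\to\infty$.** The single choice $\omega_n=\exp((\log\log n)^2)$ attains every exponent simultaneously, with strong consistency. These statements concern a fixed model, so they do not conflict with the worst-case bound of [4].

### 2.3 The value of the tree index

Write $D(a,w)=\kappa_aw$. Replacing $(a,w)$ by $(a,\kappa_aw)$ and $\lambda_{ab}$ by $\lambda_{ab}/(\kappa_a\kappa_b)$ does not change $\mathbb P_M$, and gives $D(a,w)=w$. Call this the *degree scaling*. Let $\mu_b=\mu(\{b\}\times\cdot)$.

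A partition of $[k_0]$ is *equitable* if, in the degree scaling, for each block $C$ the measure $\sum_{b\in C}\lambda_{ab}\mu_b$ depends on $a$ only through its block. Call $M$ *reducible* if it has an equitable partition with fewer than $k_0$ blocks.

**Theorem 4.** *Let $M$ have order $k_0\ge2$.*

*(a) We have $m(M)\ge3$, and $m(M)=\infty$ if and only if $M$ is reducible.*

*(b) If $\lambda$ is invertible and the conditional laws of $D$ in the communities are pairwise distinct, then $m(M)<\infty$. For each $\mu$, this holds for almost every $\lambda$.*

*(c) If $k_0=2$, then $m(M)=2j-1$, where $j\in\{2,3,\dots,\infty\}$ is the first index at which $\mathbb E[D^j\mid z=a]/\mathbb E[D\mid z=a]$ depends on $a$.*

*(d) Suppose the weights are independent of the labels, as in the SBM, and the labels have law $\pi$. Then $m(M)\le2\lceil\log_2k_0\rceil+1$ for almost every $(\pi,\lambda)$.*

Here "almost every" refers to Lebesgue measure before $\lambda$ is normalized.

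**Remark.** Suppose that $\mathbb E[w\mid z]=1$ and that the sampled weights are rescaled to sum exactly to the community sizes, as in [1]. The rates change by factors $1+O_P(n^{-1/2})$. Given the types, the likelihood ratio in either direction then has second moment $\exp(O_P(d_n))$. For bounded $d_n$ the two versions are therefore mutually contiguous, and the statements in probability in Theorem 3 transfer.

## 3. Proof of Theorem 1 and Corollary 2

As in [6], overfitting is controlled by the method of types. We apply it to refinements of the true partition $\tau_0$, which eliminates the weights.

**Step 1: a deviation bound.** Let $q_\sigma(C,C')=V^{-1}\sum_{i\in C,j\in C'}\Lambda_{ij}$. We can generate $X$ by drawing $N\sim\mathrm{Poi}(V/2)$ i.i.d. ordered pairs with law $\Lambda_{ij}/V$ and forgetting their orientation.

Given $N\ge1$, the table $\hat q_\sigma$ is thus the symmetrization of an empirical distribution on $|\sigma|^2$ points. Since $q_\sigma$ is symmetric, symmetrization does not increase the Kullback–Leibler divergence to it. By [20, Theorem 11.2.1],
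$$\mathbb P\big(N\,\mathrm{KL}(\hat q_\sigma\|q_\sigma)>x\mid N\big)\le(N+1)^{|\sigma|^2}e^{-x}.$$

Consider refinements of $\tau_0$ with $s$ ordered blocks. There are at most $n^{2s}$ choices for the sizes and parents of the blocks, and each feasible choice is realized by exactly $W$ ordered refinements. Hence $\sum_{|\sigma|=s}W(\sigma|\tau_0)^{-1}\le n^{2s}$. Except with probability at most $\sum_{s\ge1}n^{2s-5s^2}\le n^{-2}$, we therefore have
$$N\,\mathrm{KL}(\hat q_\sigma\|q_\sigma)\le\mathrm{pen}(\sigma|\tau_0)\quad\text{for every refinement $\sigma$ of $\tau_0$}.\tag{1}$$

**Step 2: no overestimation.** For $\sigma$ refining $\tau$, let $\mathcal F(\sigma,\tau)$ be the set of tables
$$f(C,C')=g(B,B')h(C)h(C'),\qquad C\subset B,\ C'\subset B'.$$
Here $g$ is a symmetric probability table on $\tau\times\tau$, and $h\ge0$ sums to one within each block of $\tau$. Write $\hat q(\cdot)$ for marginals. By Gibbs' inequality, $\mathrm{KL}(\hat q_\sigma\|f)$ is minimized by $g=\hat q_\tau$ and $h(C)=\hat q(C)/\hat q(B)$, with $h$ arbitrary in blocks of mass zero. Substituting gives
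$$I(\sigma)-I(\tau)=\min_{f\in\mathcal F(\sigma,\tau)}\mathrm{KL}(\hat q_\sigma\|f).\tag{2}$$

If $\sigma$ refines $\tau_0$ and $C,C'$ lie in communities $a,b$, then
$$q_\sigma(C,C')=\frac{\mathrm{vol}(C)}V\,Q_{ab}\,\frac{\mathrm{vol}(C')}{V_b}.\tag{3}$$
So $q_\sigma\in\mathcal F(\sigma,\tau_0)$. By (1) and (2), $\tau_0$ is adequate, which proves the first claim.

**Step 3: no underestimation.** Each of (A) and (B) implies $V>32R$. By Chernoff's bound, $V/4\le N\le V$ except with probability $2e^{-V/16}\le n^{-2}$. Assume this and (1), and suppose that $\tau$ is adequate with $|\tau|<k_0$.

Let $\sigma$ be the coarsest common refinement of $\tau$ and $\tau_0$, so that $|\sigma|\le k_0^2$. Let $f$ attain (2). The inequality $\|\sqrt p-\sqrt{p'}\|_2^2\le\mathrm{KL}(p\|p')$ and the triangle inequality through $\sqrt{\hat q_\sigma}$ give
$$N\|\sqrt{q_\sigma}-\sqrt f\|_2^2\le2\,\mathrm{pen}(\sigma|\tau_0)+2\,\mathrm{pen}(\sigma|\tau).\tag{4}$$

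By (3), if $C$ lies in community $a$, then row $C$ of $\sqrt{q_\sigma}$ equals $\sqrt{\mathrm{vol}(C)/V}\,u_a$. The $u_a$ are unit vectors, and for $a\ne a'$,
$$0\le\langle u_a,u_{a'}\rangle=\sum_b\sqrt{Q_{ab}Q_{a'b}}\le1-\gamma .$$
The rows of $\sqrt f$ within a block $B\in\tau$ are multiples of one unit vector $v_B$. Say that $B$ *claims* community $a$ if $1-\langle u_a,v_B\rangle^2<\gamma/2$. A block claims at most one community, because
$$\langle u_a,v_B\rangle^2+\langle u_{a'},v_B\rangle^2\le1+\langle u_a,u_{a'}\rangle\le2-\gamma .$$

Let $A$ be the set of vertices whose block in $\tau$ does not claim their community. Summing over the rows $C\subset A$ gives $\|\sqrt{q_\sigma}-\sqrt f\|_2^2\ge\gamma\,\mathrm{vol}(A)/(2V)$. With (4), this yields
$$\gamma\,\mathrm{vol}(A)\le16\big(\log W(\sigma|\tau_0)+\log W(\sigma|\tau)+2R\big).\tag{5}$$
The number $r$ of unclaimed communities is at least one, and $A$ contains all of them. Both values of $W$ are at most $k_0^n$. So (5) contradicts (A).

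For (B), note that fewer than $r$ communities are claimed more than once, since $|\tau|<k_0$. Let $S$ be the union of $A$ and these communities. As $|A|\ge rn_{\min}$, we have $n_{\min}\le|S|\le(1+\beta)|A|$.

In each block $B$ of $\tau$ or of $\tau_0$, the vertices outside $S$ lie in a single block of $\sigma$. The multinomial coefficient contributed by $B$ is therefore at most $\binom{|B|}{|B\cap S|}k_0^{|B\cap S|}$. Since $n\le\beta k_0n_{\min}$, both values of $W$ are at most
$$\binom n{|S|}k_0^{|S|}\le(3\beta k_0^2)^{(1+\beta)|A|}.$$
Dividing (5) by $|A|$ now contradicts (B). ∎

**Proof of Corollary 2.** Almost surely $V_a/(nd_n)\to\alpha_a(\lambda\alpha)_a$, $\gamma\to\gamma_\infty$ and $R=O(\log n)$. So (A) holds eventually. Conditioning on labels and weights gives $\mathbb P(\text{(A) holds},\ \hat k_L\ne k_0)\le2n^{-2}$. Apply the Borel–Cantelli lemma. ∎

## 4. The upper bounds in Theorem 3

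Put $\mu_{a,r}=\int w^r\mu_a(dw)$. Then
$$t(T,M)=\sum_{a:V(T)\to[k]}\ \prod_{uv\in E(T)}\lambda_{a_ua_v}\prod_{v\in V(T)}\mu_{a_v,\deg v}.\tag{6}$$
Fix $M\in\mathcal M_k$, and let $L\ge1$ bound both $K$ and $\rho_n$.

**Lemma 5.** *Let $T$ have $h\ge1$ edges and $v=h+1$ vertices, and suppose that $\Phi=\min(n,nd^h)\ge1$. For every even $p\ge2$,*
$$\|Y_T-\mathbb EY_T\|_p\le(2Lpv)^{3v}\,nd^h\,\Phi^{-1/2}.$$

*Proof.* Write $Y_T=\sum_\phi Y_\phi$, and expand the $p$-th central moment over tuples $(\phi_1,\dots,\phi_p)$. Group the indices into clusters, namely the connected components of the intersection graph of the images. Different clusters are independent, so a term with a cluster of size one vanishes.

Consider a cluster of size $s\ge2$ covering $u$ vertices, so that $h+1\le u\le sh+1$. Its union is connected and has at least $u-1$ edges. The formula for Poisson moments gives $\mathbb E[X_{ij}^r\mid\xi]\le\rho(rL^2)^r$ for $r\ge1$. Expanding the centred product over the cluster into $2^s$ terms, we get
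$$\Big|\mathbb E\prod_{j}(Y_{\phi_j}-\mathbb EY_{\phi_j})\Big|\le2^s(sL^3)^{sh}\rho^{u-1}.$$
At most $n^u(sv)^{sv}/u!$ such clusters exist, and
$$n^u\rho^{u-1}\le\max(nd^h,nd^{sh})\le(nd^h)^s\Phi^{1-s}\le(nd^h)^s\Phi^{-s/2}.$$
The total over clusters of size $s$ is thus at most $\big((2L^3p^2v)^v\,nd^h\Phi^{-1/2}\big)^s$. Multiply over clusters and sum over the at most $p^p$ partitions of the indices. ∎

**Lemma 6.** *Let $\ell=(\log\omega)^{1/3}$. With probability tending to one, every usable tree satisfies $|\hat t(T)-t(T,M)|\le\omega^{-1/4}$, and every tree with $1\le|T|\le\ell$ and $nd^{|T|}\ge2\omega$ is usable. If $\log\omega\ge(\log\log n)^2$, the failure probabilities are summable.*

*Proof.* First suppose that $nd\ge\omega/2$. Call $T$ *relevant* if $1\le|T|\le\ell$ and $nd^{|T|}\ge\omega/2$. There are at most $4^{\ell+1}=\omega^{o(1)}$ relevant trees. Each satisfies $t(T,M)\le L^\ell=\omega^{o(1)}$ and $\mathbb EY_T=nd^{|T|}t(T,M)(1+O(\ell^2/n))$.

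Take $p=2$ for the first assertion and $p=2\lceil\log n\rceil$ for the second. In both cases $(2Lpv)^{3v}=\omega^{o(1)}$ for $v\le\ell+1$. By Lemma 5 and Markov's inequality, for large $n$,
$$\big|Y_T/(nd^{|T|})-t(T,M)\big|\le\omega^{-1/3}\quad\text{for all relevant }T,$$
except with probability $\omega^{-p/7}$. The single edge is relevant, so on this event $(\hat d/d)^h=1+O(\ell\omega^{-1/3})$ uniformly for $h\le\ell$. In particular, usable trees are relevant, and both conclusions follow.

Now suppose that $nd<\omega/2$. The edge count is stochastically increasing in $\rho$. Comparison with the case $nd=\omega/2$ shows that $n\hat d<\omega$, with the same bound on the failure probability. Then no tree is usable, and none is required to be. ∎

The tree densities of $M$ might be limits of those of smaller models. The next lemma shows that such an approximation must be slow.

**Lemma 7.** *Let $M$ have order $k_0$ and $m=m(M)<\infty$. Put*
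$$\delta(s)=\inf_{M'\in\mathcal M_{k_0-1}(s)}\ \max_{|T|\le m}|t(T,M')-t(T,M)| .$$
*There is $b<\infty$ such that $\delta(s)\ge s^{-b}$ for all large $s$.*

*Proof.* By (6), only moments of the weights up to order $m$ matter. By Carathéodory's theorem, we may assume that the weight law of each community of $M'$ has at most $m+1$ atoms. The densities are then polynomials in finitely many parameters.

For each $s\ge1$ these parameters range over a nonempty compact set, so the infimum is attained. By the definition of $m$, it is positive. The constraints are polynomial in $s$ and the parameters, so $1/\delta$ is a semialgebraic function by the Tarski–Seidenberg theorem. A semialgebraic function on a half-line is eventually bounded by a power of its argument [21, §2.6]. ∎

**Conservativeness and part (a).** If $M\in\mathcal M_k$, then $M\in\mathcal M_k(\log\omega)$ for large $n$. So $\hat k_{\rm tree}\le k$ on the event of Lemma 6. Theorem 1, applied conditionally on the types, gives $\mathbb P_M(\hat k_L>k)\le n^{-2}$.

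Let $m<\infty$ and $nd^m\ge2\omega$. On the event of Lemma 6, for large $n$, all trees with $1\le|T|\le m$ are usable and $M$ itself fits the data. If $\hat k_{\rm tree}<k_0$, Lemma 7 gives
$$(\log\omega)^{-b}\le\delta(\log\omega)\le2\omega^{-1/4},$$
which is false for large $n$.

If instead $d_n\ge C$, apply Corollary 2 with $\alpha_a=\mu_{a,1}$. Its hypothesis holds by Hoeffding's inequality. The almost sure statements follow from the Borel–Cantelli lemma. ∎

The analysis of $\hat k_{\rm tree}$ uses only conditional independence, the means of the edges and upper bounds on their moments. It therefore also holds for Bernoulli edges.

## 5. Proof of Theorem 4

Part (a) adapts the known link between tree densities and equitable partitions [17, 18]. The rank arguments use connection matrices, as in [19]. In parts (a)–(c) we work in the degree scaling unless stated otherwise.

**Reducible models have $m=\infty$.** Take an equitable partition with fewer than $k_0$ blocks. Put $\bar\mu_C=\sum_{b\in C}\mu_b$, and $G_{AC}=\sum_{b\in C}\lambda_{ab}\mu_b$ for any $a\in A$. By symmetry of $\lambda$,
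$$\bar\mu_A\otimes G_{AC}=\sum_{a\in A,\,b\in C}\lambda_{ab}\,\mu_a\otimes\mu_b=G_{CA}\otimes\bar\mu_C .$$
Taking marginals shows that there is a symmetric positive matrix $\lambda'$ with
$$\sum_{b\in C}\lambda_{ab}\mu_b=\lambda'_{AC}\,\bar\mu_C\qquad(a\in A).\tag{7}$$

Let $M'=(\lambda',\bar\mu)$ be this *quotient model*, with kernel $K'$. For $\xi=(a,w)$, write $\bar\xi=(A,w)$, where $A$ is the block of $a$. For independent types $\xi,\eta$, equation (7) says that
$$\mathbb E[K(\xi,\eta)\mid\xi,\bar\eta]=K'(\bar\xi,\bar\eta).$$
Integrating out leaves one at a time gives $t(T,M)=t(T,M')$ for every tree. Hence $m(M)=\infty$.

**Irreducible models have $m<\infty$.** Let $T$ be a rooted tree with root degree $r$. Its density, given that the root has type $(a,w)$, has the form $w^rf_T(a)$. Let $S\cdot T$ be obtained by identifying the roots of $S$ and $T$. Let $T^+$ be obtained by joining a new root to the root of $T$. Then
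$$f_{S\cdot T}=f_Sf_T,\qquad f_{T^+}(a)=\sum_b\lambda_{ab}\mu_{b,r+1}f_T(b),\qquad f_{\rm edge}\equiv1 .\tag{8}$$

Write $a\sim a'$ if $f_T(a)=f_T(a')$ for all $T$ of root degree one. The indicator of an equivalence class $C$ is a product of at most $k_0-1$ affine functions of such $f_T$. Since $f_{\rm edge}\equiv1$, for each $r\ge k_0-1$ the indicator $1_C$ lies in the span of the $f_T$ with root degree exactly $r$.

By (8), $a\mapsto\sum_{b\in C}\lambda_{ab}\mu_{b,r+1}$ is then constant on classes for all $r\ge k_0-1$. A finite measure with compact support in $(0,\infty)$ is determined by its moments of order at least $k_0$. So the classes form an equitable partition.

If $M$ is irreducible, the classes are singletons. Then there are trees $T_1,\dots,T_{k_0}$ of root degree $r=k_0-1$ whose functions $f_{T_i}$ form a basis of $\mathbb R^{k_0}$. The matrix with entries
$$t(T_i\cdot T_j,M)=\sum_a\mu_{a,2r}f_{T_i}(a)f_{T_j}(a)$$
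is nonsingular. For any model in $\mathcal M_{k_0-1}$, the same formula gives rank at most $k_0-1$. Hence $m(M)<\infty$.

**Part (b).** Let $C$ be a block of an equitable partition. Applying $\lambda^{-1}$ to (7), viewed as a vector identity in $a$, shows that each $\mu_b$ with $b\in C$ is a multiple of $\bar\mu_C$. The communities in $C$ thus have the same law of $D$, so $|C|=1$.

In the original scaling, the mean of $D$ in community $a$ is $(\mu_{a,1}/\mu_{a,0})\sum_b\lambda_{ab}\mu_{b,1}$. Equality of two such means is a nontrivial linear condition on $\lambda$. These conditions, together with $\det\lambda=0$, define a null set.

**Part (c), and the bound $m\ge3$.** The matrix $Q_{ab}=\lambda_{ab}\mu_{b,1}$ is stochastic, and is reversible with respect to the probability vector $(\mu_{a,1})_a$. Put $h_i(a)=\mu_{a,i}/\mu_{a,1}$. By (6),
$$t(T,M)=\mathbb E\prod_vh_{\deg v}(Z_v),$$
where $(Z_v)$ is the stationary Markov chain indexed by $T$ with transition matrix $Q$. The one-community model with $\lambda=1$ and weight law $\sum_a\mu_a$ has densities $\prod_v\mathbb Eh_{\deg v}(Z_v)$.

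Let $j\ge2$ be the first index with $h_j$ nonconstant. A tree with fewer than $2j-1$ edges has at most one vertex of degree at least $j$, so its two densities agree. Thus $m\ge2j-1\ge3$ for every $k_0\ge2$.

Now let $k_0=2$ and $j<\infty$. The second eigenvalue $\theta=\det Q$ is nonzero. The star with $j$ edges has density $\mathbb Eh_j$. The double star with two adjacent vertices of degree $j$ has $2j-1$ edges and density
$$(\mathbb Eh_j)^2+\theta\,\mathrm{Var}(h_j)\ne(\mathbb Eh_j)^2 .$$
In every model in $\mathcal M_1$, the density of this double star is the square of that of the star. So $m=2j-1$.

**Part (d).** Let $[S,T]$ be the tree obtained by joining the roots of $S$ and $T$ with an edge. If the root degrees are $r$ and $r'$, then in any model
$$t([S,T])=\sum_{a,b}\mu_{a,r+1}f_S(a)\,\lambda_{ab}\,\mu_{b,r'+1}f_T(b).$$
This matrix has rank at most $k_0-1$ on $\mathcal M_{k_0-1}$. It suffices to show that it generically has rank $k_0$ when $|S|,|T|\le h:=\lceil\log_2k_0\rceil$.

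By (6), independent weights and the normalization of $\lambda$ only multiply rows and columns by positive numbers. So we may take $w\equiv1$ and leave $\lambda$ unnormalized. Almost every $\lambda$ is invertible, so we need only show that the $f_T$ with $|T|\le h$ span $\mathbb R^{k_0}$. These vectors are polynomial in $(\pi,\lambda)$. It is therefore enough to find one example with $\pi$ a positive probability vector and $\lambda$ real symmetric, of any signs.

Let $\Pi=\mathrm{diag}(\pi)$. Adding a new root multiplies $f_T$ by $\lambda\Pi$, and adding a leaf at the root multiplies it by $\Gamma=\mathrm{diag}(\lambda\pi)$. Conjugating by $\Pi^{1/2}$, we need the words of length at most $h$ in $A=\Pi^{1/2}\lambda\Pi^{1/2}$ and $\Gamma$, applied to $\sqrt\pi$, to span. (Compare the logarithmic word lengths for generic matrices in [22].)

Consider the tree on $\{0,\dots,k_0-1\}$ with edges $\{i,\lfloor i/2\rfloor\}$ for $i\ge1$. Rooted at $0$, it has depth $h$. Let $\Gamma_0$ be the adjacency matrix of the edges with $i$ odd, and $E$ that of the edges with $i$ even. Then $Ee_0=0$.

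If $p$ is the parent of $i$, one of the two matrices sends $e_p$ to $e_i$ or to $e_i+e_{\lfloor p/2\rfloor}$. By induction on depth, the words of length at most $h$ in $\Gamma_0$ and $E$, applied to $e_0$, span.

Spanning is an open condition. Conjugating $\Gamma_0$ by a small rotation, we obtain a symmetric $\Gamma$ that retains this property and has an orthonormal eigenbasis in which all coordinates $x_a$ of $e_0$ are nonzero. After sign changes, they are positive. In this basis put
$$\pi_a=x_a^2,\qquad A=\Gamma+E,\qquad\lambda_{ab}=A_{ab}/(x_ax_b).$$
The identity $Ax=\Gamma x$ says that $\Gamma=\mathrm{diag}(\lambda\pi)$. Words of length at most $h$ in $(A,\Gamma)$ and in $(E,\Gamma)$ have the same span, so this is the required example. ∎

## 6. The lower bounds in Theorem 3

### 6.1 Finite tree index

Choose $M'\in\mathcal M_{k_0-1}$ with the same densities as $M$ for all trees with at most $m-1$ edges. Assume that $nd^m=O(1)$, so $d\to0$. Primes refer to $M'$. We show that, under $\mathbb P_M$,
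$$\mathbb P_M(X)/\mathbb P_{M'}(X)=O_P(1).\tag{9}$$
This gives contiguity, because $\mathbb P_M(A_n)\le\mathbb P_M(\text{ratio}>b)+b\,\mathbb P_{M'}(A_n)$ for every $b$.

**Step 1: the graph is a forest.** Call a vertex *exceptional* if its component is not a simple tree with at most $m$ edges. Such a vertex lies in a tree with $m+1$ edges, or in a connected sub-multigraph with $j\le m+1$ vertices and $j$ edges, counting loops and multiplicities. Under either model, the expected number of exceptional vertices is therefore $O(nd^{m+1}+d)=o(1)$.

Let $\mathcal G$ be the set of graphs with no exceptional vertex. Let $N_T$ count the components isomorphic to $T$. Below, $T$ ranges over trees with $0\le|T|\le m$.

**Step 2: factoring the likelihood.** Put $y(a,w)=we_a$ and $S=\sum_i(y(\xi_i)-\mathbb Ey)$. Since $K(\xi,\eta)=y(\xi)^{\mathsf T}\lambda\,y(\eta)$,
$$\frac\rho2\sum_{i,j}K(\xi_i,\xi_j)=H+d\sum_iD(\xi_i)-\frac{nd}2,\qquad H=\frac\rho2S^{\mathsf T}\lambda S .$$
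Define
$$t_d(T)=\mathbb E\Big[\prod_{uv\in E(T)}K(\xi_u,\xi_v)\prod_{v\in V(T)}e^{-dD(\xi_v)}\Big].$$
Let $\nu_T$ be the law of the types on $T$ tilted by this integrand. For $x\in\mathcal G$, let $\nu_x$ be the product of these laws over the components of $x$. If $x$ has $|x|$ edges, then
$$\mathbb P_M(x)=\rho^{|x|}e^{nd/2}\,F(x)\prod_Tt_d(T)^{N_T},\qquad F(x)=\int e^{-H}d\nu_x .\tag{10}$$
The same formula holds for $M'$.

**Step 3: comparing the products.** Multiplying the integrand of a tree density by $D(\xi_v)$ amounts to attaching a leaf at $v$. So the coefficient of $d^j$ in the Taylor expansion of $t_d(T)$ is a fixed linear combination of densities of trees with $|T|+j$ edges. Hence
$$t_d(T)-t'_d(T)=O(d^{m-|T|}).\tag{11}$$
Both terms are bounded away from zero, and $\mathbb EN_T=O(nd^{|T|})$. Therefore
$$\sum_TN_T\,\big|\log(t_d(T)/t_d'(T))\big|=O_P(nd^m)=O_P(1).$$

**Step 4: an upper bound on $F$.** Given $X=x\in\mathcal G$, the types have law $e^{-H}d\nu_x/F(x)$. Thus $\mathbb E[1_{\mathcal G}(X)F(X)e^H]\le1$. Also $\mathbb E|H|=O(\rho n)=o(1)$. So $F(X)=O_P(1)$.

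**Step 5: a lower bound on $F'$.** Define the bounded vectors
$$b_T=\int\sum_{v\in V(T)}(y'(\xi_v)-\mathbb E'y')\,d\nu'_T .$$
By Jensen's inequality and the independence of components under $\nu'_x$, there is a constant $C_1$ with
$$\log F'(x)\ge-C_1\rho\Big(n+\Big\|\sum_TN_Tb_T\Big\|^2\Big).\tag{12}$$
It remains to show that $\sum_TN_Tb_T=O_P(\sqrt n)$ under $\mathbb P_M$.

Fix a set $U$ of boundedly many vertices and condition on their types. The probability that no edge leaves $U$ is, uniformly in these types,
$$\Big(\int e^{-\rho\sum_{u\in U}K(\xi_u,\eta)}\mu(d\eta)\Big)^{n-|U|}=e^{-d\sum_{u\in U}D(\xi_u)}\,(1+O(1/n)).$$
The probability that $U$ induces a prescribed simple forest is the product of $\rho K$ over its edges, times $1+O(1/n)$.

Put $a_T=nd^{|T|}/|\mathrm{Aut}(T)|$. Summing over single copies of $T$ and over pairs of disjoint copies gives
$$\mathbb EN_T=a_Tt_d(T)+O(1),\qquad\mathrm{Var}(N_T)=O(n).$$
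By (11), it follows that $N_T=a_Tt'_d(T)+O_P(\sqrt n)$ under $\mathbb P_M$.

Under $M'$, the same calculation shows that the components isomorphic to $T$ contribute $a_Tt'_d(T)b_T+O(1)$ to $\mathbb E'S'$. Exceptional vertices contribute $o(1)$. Since $\mathbb E'S'=0$, we get $\sum_Ta_Tt'_d(T)b_T=O(1)$. Hence $\sum_TN_Tb_T=O_P(\sqrt n)$, and (12) gives $1/F'(X)=O_P(1)$.

Inserting Steps 3–5 into (10) proves (9). ∎

### 6.2 Infinite tree index

We use the second moment method of [12, 14], conditionally on the quotient types. By Theorem 4(a), $M$ has a quotient $M'\in\mathcal M_{k_0-1}$ satisfying (7). Reveal $\bar\xi_1,\dots,\bar\xi_n$, which have the same law under both models. Let $\mathcal L$ be the likelihood ratio of $(X,\bar\xi)$ under $M$ against $M'$. By Cauchy–Schwarz, it suffices to bound $\mathbb E'\mathcal L^2$.

Let $z_i,\tilde z_i$ be conditionally independent labels given $\bar\xi_i$. The likelihood ratios of $\mathrm{Poi}(s)$ and $\mathrm{Poi}(\tilde s)$ against $\mathrm{Poi}(s')$ have inner product $\exp((s-s')(\tilde s-s')/s')$. Hence
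$$\mathbb E'\mathcal L^2=\mathbb E\exp\Big(\frac\rho2\sum_{i,j}\zeta_i^{\mathsf T}J\zeta_j\Big),\qquad\zeta_i=w_i\,e_{(z_i,\tilde z_i)} .$$
Here $J$ is the symmetric matrix indexed by pairs of labels in a common block, with
$$J_{(a,\tilde a),(b,\tilde b)}=\frac{(\lambda_{ab}-\lambda'_{AC})(\lambda_{\tilde a\tilde b}-\lambda'_{AC})}{\lambda'_{AC}}\qquad(a,\tilde a\in A,\ \ b,\tilde b\in C).$$

By (7), $\mathbb E[\lambda_{az_i}\mid\bar\xi_i=(C,w)]=\lambda'_{AC}$ for $a\in A$. Conditional independence then gives $J\,\mathbb E\zeta_i=0$. So the exponent equals $\frac d2\Xi^{\mathsf T}J\Xi$, where $\Xi=n^{-1/2}\sum_i(\zeta_i-\mathbb E\zeta_i)$.

The $\zeta_i$ are bounded i.i.d. vectors of fixed dimension. By Hoeffding's inequality, $\mathbb P(\|\Xi\|^2>s)\le C_2e^{-c_2s}$, with positive constants depending only on $M$. Thus $\mathbb E'\mathcal L^2$ is bounded whenever $d\|J\|\le c_2$. This completes the proof of Theorem 3. ∎

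## References

1. A. Cerqueira, S. Gallo, F. Leonardi, C. Vera. Consistent model selection for the degree corrected stochastic blockmodel. arXiv:2302.03734.
2. B. Karrer, M. E. J. Newman. Stochastic blockmodels and community structure in networks. *Phys. Rev. E* 83 (2011).
3. S. Ma, L. Su, Y. Zhang. Determining the number of communities in degree-corrected stochastic block models. *JMLR* 22 (2021).
4. J. Jin, Z. T. Ke, S. Luo, M. Wang. Optimal estimation of the number of communities. arXiv:2009.09177.
5. A. Cerqueira, F. Leonardi. Estimation of the number of communities in the stochastic block model. *IEEE Trans. Inform. Theory* 66 (2020).
6. A. Cerqueira, F. Leonardi, C. Matias. Sharp penalization for stochastic block model order estimation. arXiv:2612.10641.
7. A. Cerqueira, F. Baptistão. Normalized likelihood criteria for model selection in the stochastic block model. arXiv:2604.10205.
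8. N. Hwang, J. Xu, S. Chatterjee, S. Bhattacharyya. On the estimation of the number of communities for sparse networks. *JASA* 119 (2024).
9. C. M. Le, E. Levina. Estimating the number of communities by spectral methods. *Electron. J. Stat.* 16 (2022).
10. L. Stephan, Y. Zhu. Community detection with the Bethe-Hessian. arXiv:2411.02835.
11. D. Dong, T. McKenzie. The Bethe–Hessian down to the percolation threshold. arXiv:2608.16672.
12. E. Mossel, J. Neeman, A. Sly. Reconstruction and estimation in the planted partition model. *Probab. Theory Related Fields* 162 (2015).
13. L. Gulikers, M. Lelarge, L. Massoulié. An impossibility result for reconstruction in the degree-corrected stochastic block model. *Ann. Appl. Probab.* 28 (2018).
14. J. Banks, C. Moore, J. Neeman, P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. *COLT* (2016).
15. P. J. Bickel, A. Chen, E. Levina. The method of moments and degree distributions for network models. *Ann. Statist.* 39 (2011).
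16. L. M. Gunderson, G. Bravo-Hermsdorff, P. Orbanz. The graph pencil method: mapping subgraph densities to stochastic block models. arXiv:2402.00188.
17. B. Bollobás, O. Riordan. Sparse graphs: metrics and random models. arXiv:0812.2656.
18. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64 (2010).
19. M. Freedman, L. Lovász, A. Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. *J. Amer. Math. Soc.* 20 (2007).
20. T. M. Cover, J. A. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.
21. J. Bochnak, M. Coste, M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.
22. I. Klep, Š. Špenko. Sweeping words and the length of a generic vector subspace of $M_n(\mathbb F)$. *J. Combin. Theory Ser. A* 143 (2016).
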